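\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\PGL}{PGL}

\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\arr}{\longrightarrow}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
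\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sV}{\mathcal V}
\newcommand{\sW}{\mathcal W}

\title{Azumaya maximal orders on projective threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Azumaya algebras, maximal orders, twisted sheaves, reflexive sheaves, elementary transformations}
\subjclass[2020]{14F22; 14J60; 16H05}

\begin{document}

\begin{abstract}
Auslander and Goldman asked whether an unramified division algebra always contains an Azumaya maximal order. This is true in dimension at most two, and Antieau and Williams showed that it is false in dimension six. We study the question on smooth complex projective threefolds, where it reduces to quaternion algebras. We prove that an Azumaya maximal order exists if and only if some maximal order has an even number of singular points, counted with multiplicity. We deduce that the answer is positive, and that purity holds for $\PGL_n$-torsors for all $n$, on every rationally connected threefold, on every Calabi--Yau threefold, and on the blow-up of any threefold at a point.
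\end{abstract}

\maketitle

\section*{Introduction}

Over a field, every Brauer class is represented by a division algebra, whose degree is the \emph{index} of the class. Whether a similar statement holds over a variety is one of the oldest questions about Azumaya algebras. Let $X$ be a smooth variety and let $A$ be a central simple algebra over its function field. Suppose that $A$ is \emph{unramified}, that is, its class $\alpha$ lies in $\Br(X)$. Auslander and Goldman proved that, in dimension at most two, the maximal orders in $A$ are Azumaya algebras. They asked whether at least one such order exists in higher dimension (see the remark after \cite[Proposition 7.4]{AG1}). For a division algebra, this amounts to asking whether $\alpha$ is represented on $X$ by an Azumaya algebra of degree $\ind(\alpha)$. It is also the case $G=\PGL_n$ of the purity problem for $G$-torsors of Colliot-Th\'el\`ene and Sansuc \cite{CTS}.

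Antieau and Williams \cite{AW1} gave a negative answer on a smooth affine variety of dimension six, and later showed that purity for $\PGL_p$ fails in dimension $2p+2$ for every prime $p$ (cf. \cite{AW2}). Their obstructions are topological, and they left open the dimensions three, four and five. They also singled out the question for smooth projective varieties, because Azumaya algebras of minimal degree are central to de Jong's solution of the period--index problem for surfaces \cite{dJ1}. The argument of Auslander and Goldman is of no help here: by a result of Antieau and Chan \cite{AC}, from dimension three on, every unramified algebra of degree at least two contains maximal orders which are not Azumaya.

In this paper we deal with a smooth complex projective threefold $X$. Algebras of degree at least three are handled by a standard general position argument (Proposition \ref{highdegree}), so the problem concerns quaternion algebras. Geometrically, one asks whether a conic over $\cc(X)$ with good reduction in codimension one is the generic fibre of a smooth conic bundle over $X$.

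A maximal order in an unramified quaternion algebra has the form $\sA=\sEnd(\sF)$, where $\sF$ is a twisted reflexive sheaf of rank two. It is Azumaya outside finitely many points. We denote by $\ell(\sA)$ their number counted with multiplicity, namely the length of $\sExt^1(\sF,\sO_X)$. Our main result says that only the parity of this number matters (see Theorem \ref{criterion}):

\begin{theoremint}\label{intro1}
Let $X$ be a smooth complex projective threefold and let $A$ be an unramified quaternion algebra over $\cc(X)$ of class $\alpha$. The following conditions are equivalent:
\begin{enumerate}
\item[i)] $A$ contains an Azumaya maximal order;
\item[ii)] $A$ contains a maximal order $\sA$ with $\ell(\sA)$ even;
\item[iii)] the Grothendieck group of $\alpha$-twisted sheaves contains a class of rank two with even third Chern class.
\end{enumerate}
\end{theoremint}

The index of $\alpha$ is known to be determined by the ranks of twisted sheaves (see for instance \cite{HP}). Theorem \ref{intro1} shows that the existence of an Azumaya algebra of that degree is determined by their Chern characters.

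The parity can be changed by modifying $\sF$ along a suitable curve. Voisin's theorem \cite{Voi} on the integral Hodge conjecture provides such curves, and we obtain a complete answer for two large classes of threefolds (see Theorem \ref{algebraicH2} and Corollary \ref{RCCY}):

\begin{theoremint}\label{intro2}
Let $X$ be a smooth complex projective threefold such that $H_2(X,\zz)$ is generated by algebraic curves. This includes every rationally connected threefold, and every Calabi--Yau threefold, meaning that $\omega_X\cong\sO_X$ and $H^2(X,\sO_X)=0$. Then every unramified central simple algebra over $\cc(X)$ contains an Azumaya maximal order. In particular, every $\alpha\in\Br(X)$ is the class of an Azumaya algebra of degree $\ind(\alpha)$, and purity holds on $X$ for $\PGL_n$-torsors for all $n$.
\end{theoremint}

On an arbitrary threefold, it is enough to blow up one point, which does not depend on the algebra (see Theorem \ref{ruled} and Corollary \ref{onepoint}):

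\begin{theoremint}\label{intro3}
The conclusions of Theorem \ref{intro2} hold for the blow-up of any smooth complex projective threefold $X$ at a point or along a smooth curve. Consequently, for every $p\in X$, every unramified central simple algebra over $\cc(X)$ contains a maximal order which is Azumaya on $X\setminus\{p\}$.
\end{theoremint}

We do not decide here whether there is a threefold on which the equivalent conditions of Theorem \ref{intro1} fail; see Remark \ref{remaining}.

Theorem \ref{intro1} is an existence result for twisted vector bundles of rank two. Its closest untwisted relative is the theorem of B\u anic\u a and Putinar \cite{BP} on the existence of algebraic bundles of given topological type on a projective threefold. In the untwisted case one has the Serre correspondence. This tool is lost when $\alpha\neq0$, since there are no twisted sheaves of rank one. We use instead Maruyama's elementary transformations \cite{Mar}. We join the singular points of $\sF$ by a curve $C$, and we construct a smooth surface $S\supset C$ which splits $\alpha$. A first transformation along $S$ removes the given singular points and creates new ones. We show that it can be chosen so that a second transformation along the same surface removes the new points and creates none. The parity is needed to extract a square root of a line bundle on $C$.

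The plan of the paper is as follows. Section \ref{sec:prel} collects the facts we need on twisted sheaves and treats the algebras of degree at least three. In Section \ref{sec:inv} we introduce the invariants of a quaternion order. Section \ref{sec:constr}, which is the core of the paper, contains the cancellation of singular points. The three theorems above are proved in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prel}

We work over $\cc$. Throughout, $X$ is a smooth connected projective threefold, $K_X$ is its canonical class and $H$ is a very ample divisor. Local statements about twisted sheaves refer to the \'etale topology.

\subsection{Twisted sheaves and maximal orders}
We refer to \cite{Lie} for twisted sheaves. Let $\alpha\in\Br(X)$ be killed by $n$ and let $\xi\in H^2(X,\mu_n)$ be a lift of $\alpha$. A \emph{$\xi$-twisted sheaf} is a coherent sheaf of weight one on a $\mu_n$-gerbe of class $\xi$. Locally it is an ordinary coherent sheaf. Twists add under tensor product, and the sheaf of homomorphisms between two $\xi$-twisted sheaves is an ordinary sheaf. Up to equivalence, the category of $\xi$-twisted sheaves depends only on $\alpha$. We denote its Grothendieck group by $K_0(X,\xi)$.

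There is a non-zero $\xi$-twisted vector bundle $\sV$ (cf. \cite{dJ2}). Hence every $\xi$-twisted sheaf is a quotient of a sum of copies of $\sV(-mH)$ for some $m$, and has a finite locally free resolution. The gerbe has the same rational cohomology as $X$, so twisted sheaves have a Chern character in $H^*(X,\qq)$, which is additive and multiplicative. The Grothendieck--Riemann--Roch formula holds for twisted sheaves, as one sees by tensoring with $\sV^\vee$ and dividing by $\ch(\sV^\vee)$. We identify $H^6(X,\qq)$ with $\qq$.

Let $A$ be a central simple algebra over $\cc(X)$ of degree $n$ and class $\alpha$. An \emph{order} in $A$ is a coherent $\sO_X$-subalgebra with generic fibre $A$. We will use the following dictionary (see \cite{AG2}, \cite{AC} and \cite{Lie}):
\begin{itemize}
\item maximal orders in $A$ exist, and up to isomorphism they are exactly the algebras $\sEnd(\sF)$ with $\sF$ a reflexive $\xi$-twisted sheaf of rank $n$;
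\item the order determines $\sF$ up to tensor product with a line bundle;
\item the order is Azumaya exactly where $\sF$ is locally free.
\end{itemize}
A reflexive sheaf on $X$ has homological dimension at most one and is locally free outside a finite set.

One says that \emph{purity holds for $\PGL_n$} on $X$ if every $\PGL_n$-torsor over $\cc(X)$ which extends to all the local rings of dimension one of $X$ extends to $X$. By purity for the Brauer group \cite{Gro}, this means that every unramified algebra of degree $n$ contains an Azumaya maximal order.

Suppose now that $n=2$, and identify $\mu_2$ with $\zz/2$. The dual of a $\xi$-twisted sheaf is again $\xi$-twisted, and the tensor product of two of them is an ordinary sheaf. The Kummer sequence gives the following fact, on any variety:
\begin{equation}\label{roots}
\begin{gathered}
\text{a line bundle $\Delta$ is the square of a $\xi$-twisted line bundle}\\
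\text{if and only if $c_1(\Delta)\equiv\xi \pmod 2$.}
\end{gathered}
\end{equation}
On a smooth connected projective curve $\Gamma$ mapping to $X$, the condition reads $\deg\Delta\equiv\xi\cdot\Gamma\pmod 2$.

\subsection{General position}
We use Bertini's theorem in the following form.

\begin{lemma}\label{bertini}
Let $\sU$ be a vector bundle on a smooth variety $Y$, generated by a finite-dimensional space $W$ of sections, and let $u_0$ be any section. Let $\Sigma$ be a locally closed subvariety of the total space of $\sU$. If $\Sigma$ is smooth, a general $u\in u_0+W$ is transverse to $\Sigma$. If the codimension of $\Sigma$ is greater than $\dim Y$, a general $u\in u_0+W$ does not meet $\Sigma$.
\end{lemma}

\begin{proof}
The evaluation map from $Y\times(u_0+W)$ to the total space is smooth. Project the preimage of $\Sigma$ to $u_0+W$, and apply generic smoothness in the first case and a dimension count in the second.
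\end{proof}

Recall that, for $a\le b$, the $b\times a$ matrices of rank $a-k$ form a smooth subvariety of codimension $k(b-a+k)$. This is enough to treat the algebras of degree at least three. The argument is standard; see \cite{Mat} for general position methods in the twisted setting.

\begin{proposition}\label{highdegree}
Every unramified central simple algebra over $\cc(X)$ of degree $n\geq3$ contains an Azumaya maximal order.
\end{proposition}

\begin{proof}
Take a maximal order $\sEnd(\sF)$ and a locally free resolution $0\to\sB_1\to\sB_0\to\sF\to0$. For $m\gg0$ the bundle $\sHom(\sB_1(-mH),\sB_0)$ is globally generated. The non-injective matrices have codimension $n+1>3$, so a general map $\sB_1(-mH)\to\sB_0$ is injective on every fibre. Its cokernel is a twisted vector bundle of rank $n$.
\end{proof}

\section{Quaternion orders: invariants and first properties}\label{sec:inv}

From now on $\alpha$ is killed by $2$, and $\xi\in H^2(X,\zz/2)$ is a lift of $\alpha$. If $v\in K_0(X,\xi)$ has rank two, its determinant is an ordinary line bundle. We put
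$$
w(v):=\xi+c_1(\det v)\in H^2(X,\zz/2).
$$
This is again a lift of $\alpha$.

Tensoring $v$ with a line bundle, possibly twisted by a class in $H^2(X,\zz/2)$, does not change $w(v)$, by (\ref{roots}). Since $v$ has rank two, it does not change $c_3(v)$ either. In particular, after tensoring with a square root of $(\det v)^{-1}$, we may assume that $\det v\cong\sO_X$ and $\xi=w(v)$. We then say that $v$ is \emph{normalized}. In this case $c_3(v)=2\ch_3(v)$.

\begin{definition}
Let $\sA=\sEnd(\sF)$ be a maximal order in an unramified quaternion algebra. We put $w(\sA):=w([\sF])$, and we denote by $\ell(\sA)$ the length of $\sExt^1(\sF,\sO_X)$.
\end{definition}

Both invariants depend only on $\sA$, and $\ell(\sA)=0$ if and only if $\sA$ is Azumaya. The next lemma is the twisted version of \cite[Proposition 2.6]{Har}, with the same proof.

\begin{lemma}\label{c3}
We have $\ell(\sA)=c_3(\sF)$.
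\end{lemma}

\begin{proof}
We may assume $\sF$ normalized, so that $\sF^\vee\cong\sF$. The derived dual of $\sF$ has class $[\sF^\vee]-[\sExt^1(\sF,\sO_X)]$. Taking $\ch_3$, we get $-\ch_3(\sF)=\ch_3(\sF)-\ell(\sA)$.
\end{proof}

\begin{definition}
A twisted sheaf $\sF$ of rank two has an \emph{ordinary singular point} at $p$ if, locally at $p$, it is given by three generators and one relation
\begin{equation}\label{ordinary}
xe_1+ye_2+ze_3=0,
\end{equation}
where $x,y,z$ are local coordinates at $p$. We call $\sF$ \emph{ordinary reflexive} if it is locally free apart from finitely many ordinary singular points.
\end{definition}

Such a sheaf has depth two at its singular points, so it is indeed reflexive. Two systems of local coordinates at $p$ differ by an invertible matrix of functions. Therefore, after changing the generators, we may use any system of coordinates in (\ref{ordinary}).

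\begin{lemma}\label{moving}
Let $v\in K_0(X,\xi)$ have rank two. Then $c_3(v)$ is an integer, and there is an ordinary reflexive $\xi$-twisted sheaf $\sF$ with $w([\sF])=w(v)$ whose number of singular points is congruent to $c_3(v)$ modulo $2$.
\end{lemma}

\begin{proof}
Write $v=[\sB_0]-[\sB_1]$ with $\sB_0,\sB_1$ locally free, and put $v_m:=[\sB_0]-[\sB_1(-mH)]$. The number $c_3(v_m)$ is a polynomial in $m$ with rational coefficients. So, for $m$ sufficiently divisible, $c_3(v_m)-c_3(v)$ is an even integer and $w(v_m)=w(v)$.

Take such an $m\gg0$ and a general map $\sB_1(-mH)\to\sB_0$. By Lemma \ref{bertini}, it has corank at most one everywhere, and it is transverse to the corank one locus, which has codimension three. At a point of corank one, it is locally the direct sum of an identity matrix and a column of local coordinates. Its cokernel $\sF$ is therefore ordinary reflexive of class $v_m$. By Lemma \ref{c3}, it has $c_3(v_m)$ singular points.
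\end{proof}

We end this section with the effect of a modification along a curve.

\begin{lemma}\label{curve}
Let $v\in K_0(X,\xi)$ have rank two and let $\gamma$ be an algebraic $1$-cycle on $X$. There is $v'\in K_0(X,\xi)$ of rank two with $w(v')=w(v)$ and
$$
c_3(v')\equiv c_3(v)+(K_X+w(v))\cdot\gamma \pmod 2 .
$$
\end{lemma}

\begin{proof}
We may assume that $v$ is normalized and, by induction, that $\gamma$ is an integral curve. Let $\nu:\Gamma\to X$ be its normalization, of genus $g$. By (\ref{roots}), there is a $\xi$-twisted line bundle $M$ on $\Gamma$, and $\deg M^{2}\equiv w(v)\cdot\gamma\pmod 2$. Riemann--Roch gives
$$
2\ch_3(\nu_*M)=\deg M^{2}+2-2g+K_X\cdot\gamma .
$$
The class $v':=v-[\nu_*M]$ is still normalized, and $c_3(v')=c_3(v)-2\ch_3(\nu_*M)$.
\end{proof}

\section{Construction of twisted vector bundles}\label{sec:constr}

The goal of this section is the following cancellation theorem.

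\begin{theorem}\label{cancel}
Let $\sF$ be an ordinary reflexive $\xi$-twisted sheaf with trivial determinant and an even number of singular points. Then there are a smooth surface $S\subset X$ and a $\xi$-twisted vector bundle $\sE$ of rank two with trivial determinant such that
$$
\sF(-S)\subset\sE\subset\sF(S).
$$
\end{theorem}

We denote by $P$ the set of singular points of $\sF$, which we may assume non-empty. In this section, twisted means $\xi$-twisted. We first describe elementary transformations locally. Next we construct the surface $S$ and a twisted line bundle on it. The two transformations are carried out in Subsections \ref{first} and \ref{second}.

\subsection{Local description of elementary transformations}

\begin{lemma}\label{local}
Let $\sG$ be an ordinary reflexive twisted sheaf, $S\subset X$ a smooth surface and $L$ a twisted line bundle on $S$. Then $\sHom(\sG,L)$ is a vector bundle of rank two on $S$. Moreover, for a map $\sigma:\sG\to L$:
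\begin{enumerate}
\item[i)] $\ker\sigma$ is locally free at every point of $S$ where $\sigma$ is surjective;
\item[ii)] if $\sG$ is locally free at $q\in S$ and $\sigma$ has a simple zero at $q$, then $\ker\sigma$ has an ordinary singular point at $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion and i) are clear where $\sG$ is locally free. Let $p\in S$ be a singular point of $\sG$. Trivialize $L$ and take a presentation (\ref{ordinary}) with $S=\{z=0\}$. The only condition on the values of $\sigma$ is $x\sigma(e_1)+y\sigma(e_2)=0$ in $\sO_S$. Hence
\begin{equation}\label{lambdamu}
\sigma(e_1)=\lambda y,\qquad \sigma(e_2)=-\lambda x,\qquad \sigma(e_3)=\mu,
\end{equation}
and $\sigma\mapsto(\lambda,\mu)$ identifies $\sHom(\sG,L)$ with $\sO_S^{\oplus2}$.

The map $\sigma$ is surjective at $p$ if and only if $\mu(p)\neq0$. In that case, lift $\lambda/\mu$ to a function $h$ on $X$ and put
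\begin{equation}\label{fbasis}
f_1:=e_1-hye_3,\qquad f_2:=e_2+hxe_3,\qquad\text{so that}\qquad ze_3=-xf_1-yf_2 .
\end{equation}
The kernel of $\sigma$ is generated by $f_1$, $f_2$ and $ze_3$, hence by $f_1$ and $f_2$. Since it has rank two, it is free with basis $f_1,f_2$.

In case ii), let $b_1,b_2$ be a local basis of $\sG$. There are coordinates with $S=\{z=0\}$, $\sigma(b_1)=x$ and $\sigma(b_2)=y$. Then $\ker\sigma$ is isomorphic to the module of syzygies of $(x,y,z)$. By the Koszul complex, it is generated by
\begin{equation}\label{gbasis}
g_1:=zb_2,\qquad g_2:=-zb_1,\qquad g_3:=yb_1-xb_2,
\end{equation}
with the single relation $xg_1+yg_2+zg_3=0$.
\end{proof}

\subsection{The splitting surface}
Fix an even integer $e\gg0$. By Bertini's theorem, two general members of $|eH|$ through $P$ meet in a smooth connected curve $C$. We have $\det\sN_{C|X}\cong\sO_C(2eH)$ and, since $e$ is even, $\xi\cdot C=0$. As $P$ has even cardinality, (\ref{roots}) provides a twisted line bundle $M$ on $C$ with
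\begin{equation}\label{theta}
M^{2}\cong\sO_C(2eH+P).
\end{equation}
This is the only place where the parity hypothesis is used.

\begin{proposition}\label{surface}
For arbitrarily large integers $s$, there are a smooth surface $S\in|sH|$ containing $C$ and a twisted line bundle $R$ on $S$ with $R_{|C}\cong M$.
\end{proposition}

\begin{proof}
Choose a twisted vector bundle $\sB$ on $X$, of rank $r$, with a surjection $\sB\to M$, and let $\sK$ be the kernel. Take $d\gg0$ such that $\sHom(\sB(-dH),\sK)$ is globally generated. Let $a$ be a general section of this sheaf, regarded as a map $\sB(-dH)\to\sB$. Let $S\in|rdH|$ be the divisor of $\det a$. It contains $C$.

On $X\setminus C$ we have $\sK=\sB$. Square matrices of corank at least two have codimension four, so Lemma \ref{bertini} shows that $S\setminus C$ is smooth.

Near a point of $C$, let $y,z$ be equations of $C$, and choose a basis of $\sB$ in which $\sK=\sI_C\oplus\sO_X^{\oplus r-1}$. The first row of $a$ has the form $ya'+za''$. If $a_0$ denotes the block formed by the other rows, then
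$$
\det a=y\det\binom{a'}{a_0}+z\det\binom{a''}{a_0}.
$$
The entries of $a'$, $a''$ and $a_0$ are the fibre coordinates of the vector bundle $\sHom(\sB(-dH),\sK)_{|C}$. The two determinants on the right are non-proportional irreducible polynomials in these coordinates, so their common zero locus has codimension two. By Lemma \ref{bertini} applied on $C$, the section $a$ avoids this locus. Therefore $S$ is also smooth along $C$.

At a point of corank at least two, $\det a$ would vanish to order at least two. So $a$ has corank one along $S$, and its cokernel $R$ is a twisted line bundle on $S$. Since $a$ factors through $\sK$, the sheaf $R$ surjects onto $M$. Hence $R_{|C}\cong M$.
\end{proof}

Let $\overline\sF$ be the quotient of $\sF_{|C}$ by its torsion. We fix $s$, $S$ and $R$ as in Proposition \ref{surface}, with $s$ so large that $t:=s-2e$ is positive and
\begin{align}
H^1\big(C,\sO_C(jH-P)\big)&=0 &&\text{for all } j\geq t,\label{van1}\\
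H^1\big(C,\overline\sF\otimes M^{-1}(jH-P-q)\big)&=0 &&\text{for all } j\geq s \text{ and } q\in C.\label{van2}
\end{align}
This is possible for degree reasons, because $C$, $M$ and $\overline\sF$ do not depend on $S$.

The normal bundle sequence gives $\sO_S(C)_{|C}\cong\sO_C(-tH)$. Therefore the line bundle
$$
N:=\sO_S(C+tH)
$$
is trivial on $C$. It has positive degree on every other integral curve of $S$, so it is nef. Twisting by $N$ will allow us to gain positivity on $S$ without changing anything on $C$.

\begin{lemma}\label{fujita}
Let $\sG$ be a vector bundle on $S$ with $H^1(C,\sG(jH)_{|C})=0$ for all $j\geq0$. Then, for $m\gg0$, we have $H^1(S,\sG\otimes N^m)=0$, and the global sections of $\sG\otimes N^m$ generate it on $S\setminus C$.
\end{lemma}

\begin{proof}
The subsheaf $\sG(mtH)$ of $\sG\otimes N^m$ is globally generated for $m\gg0$, and the two sheaves agree outside $C$. This proves the second assertion.

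By Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz}, there is $j_0$ such that $H^1(S,\sG(j_0tH)\otimes N')=0$ for every nef line bundle $N'$. Let $m\geq j_0$ and put $\sG_j:=\sG(jtH)\otimes N^{m-j}$. Then $H^1(S,\sG_{j_0})=0$. The exact sequences
$$
0\arr\sG_{j+1}\arr\sG_j\arr\sG(jtH)_{|C}\arr0
$$
give $H^1(S,\sG_0)=0$ by descending induction.
\end{proof}

\begin{proposition}\label{linebundle}
For $m\gg0$, the twisted line bundle $L:=R^{-1}(S)\otimes N^m$ on $S$ and the vector bundle $\sU:=\sHom(\sF,L)$ have the following properties:
\begin{enumerate}
\item[i)] $L^{2}(C-S)_{|C}\cong\sO_C(-P)$;
\item[ii)] $H^1(S,L^{2}(-S))=0$, and the global sections of $L^{2}(-S)$ generate it on $S\setminus C$;
\item[iii)] the evaluation $H^0(S,\sU)\to\sU_{|P}$ is surjective, and its kernel generates $\sU$ on $S\setminus P$.
\end{enumerate}
\end{proposition}

\begin{proof}
For every $m$ we have $L_{|C}\cong M^{-1}(sH)$. By (\ref{theta}), $L^{2}(-S)_{|C}\cong\sO_C(tH-P)$, and i) follows. Since $L^2(-S)=R^{-2}(S)\otimes N^{2m}$, item ii) follows from (\ref{van1}) and Lemma \ref{fujita}.

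We have $\sF\cong\sF^\vee$, and the natural map $\sF^\vee\otimes L\to\sU$ is an isomorphism outside $P$. It induces an injection $\overline\sF\otimes M^{-1}(sH)\to\sU_{|C}$ with cokernel of finite length. So (\ref{van2}) yields
\begin{equation}\label{van3}
H^1\big(C,\sU_{|C}(jH-P-q)\big)=0\qquad\text{for all } j\geq0 \text{ and } q\in C.
\end{equation}
Write $\sU=\sU_0\otimes N^m$. The restriction of $\sU_0(-C)$ to $C$ is $\sU_{|C}(tH)$, so Lemma \ref{fujita} applies to $\sU_0(-C)$. Thus, for $m\gg0$, the sections of $\sU$ vanishing on $C$ generate $\sU$ on $S\setminus C$, and $H^0(S,\sU)\to H^0(C,\sU_{|C})$ is surjective. Finally, by (\ref{van3}), a section of $\sU_{|C}$ can take arbitrary values on $P\cup\{q\}$ for any $q\in C\setminus P$. This proves iii).
\end{proof}

\subsection{The first transformation}\label{first}
We fix $L$ as in Proposition \ref{linebundle}. We also fix an alternating form $\omega:\sF\otimes\sF\to\sO_X$ which is non-degenerate outside $P$, and a nowhere vanishing section
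$$
\theta\in H^0\big(C,L^{2}(C-S)_{|C}(P)\big).
$$

At each $p\in P$ we choose, once and for all, coordinates with $S=\{z=0\}$ and $C=\{y=z=0\}$, generators $e_1,e_2,e_3$ of $\sF$ as in (\ref{ordinary}), and a trivialization of $L$. We trivialize $\sO_X(-S)$ by $z$, and we regard the sections of $\sO_S(C)$ as functions with at most a simple pole along $C$. Then there are units $\varepsilon$ and $u$ such that, near $p$,
\begin{equation}\label{units}
\omega(e_2,e_3)=\varepsilon x,\quad \omega(e_3,e_1)=\varepsilon y,\quad \omega(e_1,e_2)=\varepsilon z,\qquad \theta=\frac{u}{xy}.
\end{equation}
Indeed, the first three formulas with $\varepsilon=1$ define an alternating form on $\sF$ which is non-degenerate outside $p$, and any two such forms differ by a unit.

By Proposition \ref{linebundle} iii), there are sections $\sigma\in H^0(S,\sU)$ which satisfy, in the notation (\ref{lambdamu}),
\begin{equation}\label{choice}
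\mu(p)^2=-\varepsilon(p)u(p)\qquad\text{for every } p\in P .
\end{equation}
Fix the values on $P$ of one of them, and let $\sigma:\sF\to L$ be general among the sections with these values. By Lemma \ref{bertini}, applied on $S\setminus P$ and on $C\setminus P$, the zero scheme $Z$ of $\sigma$ is a finite reduced subset of $S\setminus C$. By (\ref{choice}), $\sigma$ is surjective at $P$. We obtain an exact sequence
$$
0\arr\sF_1\arr\sF\stackrel{\sigma}{\arr}\sI_{Z|S}\otimes L\arr0 .
$$
By Lemma \ref{local}, $\sF_1$ is ordinary reflexive, and its singular set is $Z$. In particular,
$$
\sW:=\sHom(\sF_1,L(-S))
$$
is a vector bundle of rank two on $S$.

\begin{lemma}\label{extension}
There is an exact sequence
$$
0\arr L^{2}(-S)\stackrel{\kappa}{\arr}\sW\stackrel{\rho}{\arr}\sI_{P|S}\arr0 .
$$
If $z$ is a local equation of $S$, then $\tau(zb)=\rho(\tau)\sigma(b)$ for all local sections $\tau$ of $\sW$ and $b$ of $\sF$. Near $p\in P$, in the basis (\ref{fbasis}) of $\sF_1$, we have
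\begin{equation}\label{koszul}
\big(\kappa(f_1),\kappa(f_2)\big)=\frac{\varepsilon}{\mu}\,(-y,x),\qquad
\rho(\tau)=-\frac{x\tau(f_1)+y\tau(f_2)}{\mu}.
\end{equation}
\end{lemma}

\begin{proof}
We first define the maps. The restriction of $\tau$ to $\sF(-S)\subset\sF_1$ vanishes on $\sF_1(-S)$. So it induces a map $\sI_{Z|S}\otimes L(-S)\to L(-S)$. Since $Z$ is finite, this is multiplication by a function, which we call $\rho(\tau)$.

The form $\omega$ maps $\sF_1\otimes\sF_1$ to $\sO_X(-S)$, as can be checked at a general point of $S$. So, for a local section $f$ of $\sF_1$, the map $\omega(f,-)_{|S}$ factors through $\sI_{Z|S}\otimes L$. This defines $\kappa:\sF_1\to L^{-1}$ by the rule
$$
\omega(f,b)_{|S}=\kappa(f)\sigma(b).
$$
We regard $\kappa$ as a map $L^{2}(-S)\to\sW$. Exactness can now be checked locally, and there are three cases.

Outside $P\cup Z$, choose a basis $b_1,b_2$ of $\sF$ with $\sigma(b_1)=0$ and $\sigma(b_2)=1$. Then $\sF_1$ has basis $b_1,zb_2$. Here $\kappa(b_1)$ is a unit, $\kappa(zb_2)=0$ and $\rho(\tau)=\tau(zb_2)$, so the sequence is exact.

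At a point of $Z$, we use the generators (\ref{gbasis}). As in (\ref{lambdamu}), a section $\tau$ of $\sW$ is given by two functions $\lambda',\mu'$, with $\tau(g_1)=\lambda'y$, $\tau(g_2)=-\lambda'x$ and $\tau(g_3)=\mu'$. We have $\rho(\tau)=\lambda'$. On the other hand, $\kappa(g_1)=\kappa(g_2)=0$, and $\kappa(g_3)=\omega(b_1,b_2)_{|S}$ is a unit. So the sequence is again exact.

At $p\in P$, take $b=e_3$ in the rules defining $\kappa$ and $\rho$. Using (\ref{fbasis}) and (\ref{units}), we get (\ref{koszul}). Up to units, this is the Koszul resolution of the ideal $(x,y)\subset\sO_S$.
\end{proof}

\subsection{The second transformation}\label{second}
By Lemma \ref{local}, it remains to find a surjection from $\sF_1$ onto a twisted line bundle on $S$. If $P$ were empty, we could use a splitting of the sequence of Lemma \ref{extension}. We are going to split it with a pole along $C$.

\begin{proposition}\label{quotient}
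There is a surjective map $\tau:\sF_1\to L(C-S)$.
\end{proposition}

\begin{proof}
We look for $\tau$ in $H^0(S,\sW(C))$. Twisting Lemma \ref{extension} by $\sO_S(C)$, we get
$$
0\arr L^{2}(C-S)\stackrel{\kappa}{\arr}\sW(C)\stackrel{\rho}{\arr}\sI_{P|S}(C)\arr0 .
$$
Since $P\subset C$, the sheaf $\sI_{P|S}(C)$ contains the constant function $1$.

We start by defining $\tau$ along $C$. By Lemma \ref{extension}, the restriction of $\kappa$ to $C$ vanishes exactly at $P$, and it does so to order one. The section $\theta$, seen as a rational section of $L^2(C-S)_{|C}$, has simple poles at $P$ and no other zeros or poles. Therefore
$$
\tau_C:=\kappa(\theta)\in H^0\big(C,\sW(C)_{|C}\big)
$$
is regular and nowhere vanishing.

Let $\sT$ be the sheaf of local sections $\tau$ of $\sW(C)$ such that
$$
\rho(\tau)=1\qquad\text{and}\qquad\tau_{|C}=\tau_C .
$$
We claim that $\sT$ has sections locally around every point of $S$. It is enough to find a local section $\tau_0$ of $\sW(C)$ which restricts to $\tau_C$ and satisfies $1-\rho(\tau_0)\in\sI_{P|S}$. Indeed, since $\rho(\sW)=\sI_{P|S}$, we can then correct $\tau_0$ by a local section of $\sW$, and this does not change its restriction to $C$.

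Outside $C$ we take $\tau_0=0$. At a point of $C\setminus P$, we extend $\theta$ to a local section of $L^2(C-S)$ and let $\tau_0$ be its image under $\kappa$; then $\rho(\tau_0)=0$. At $p\in P$, we extend $u$ to a unit on $S$. By (\ref{units}) and (\ref{koszul}), the section given by
$$
\tau_0(f_1)=0,\qquad \tau_0(f_2)=\frac{\varepsilon u}{\mu y}
$$
restricts to $\tau_C$, and $\rho(\tau_0)=-\varepsilon u/\mu^2$. By our choice (\ref{choice}), this function takes the value $1$ at $p$. The claim is proved.

The sections of $\sW(C)$ which vanish on $C$ and are killed by $\rho$ are exactly those of $L^2(-S)$. So $\sT$ is a torsor under $L^2(-S)$. Since $H^1(S,L^2(-S))=0$, it has a global section $\tau$.

Finally, we check surjectivity. Along $C$, the sheaf $\sF_1$ is locally free and $\tau_C$ does not vanish, so $\tau$ is surjective. On $S\setminus(C\cup Z)$ it is surjective because $\tau(zb)=\sigma(b)$. At $q\in Z$, it is surjective if and only if $\tau(g_3)$ does not vanish at $q$. We are free to replace $\tau$ by $\tau+\beta\kappa$ with $\beta\in H^0(S,L^2(-S))$. Now $\kappa(g_3)$ is a unit, the sections of $L^2(-S)$ generate it at $q$, and $Z$ is finite. So a general $\beta$ makes $\tau$ surjective at all the points of $Z$.
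\end{proof}

\begin{proof}[Proof of Theorem \ref{cancel}]
Let $\sF_2$ be the kernel of the map $\tau$ of Proposition \ref{quotient}. By Lemma \ref{local} i), it is locally free along $S$. Outside $S$ it coincides with $\sF$, which is locally free there because $P\subset S$. We have $\sF(-2S)\subset\sF_2\subset\sF$, and $\sF/\sF_2$ has length two at the generic point of $S$. Hence $\det\sF_2\cong\sO_X(-2S)$, and $\sE:=\sF_2(S)$ is the required bundle.
\end{proof}

\section{Existence of Azumaya maximal orders}\label{sec:appl}

We can now prove Theorem \ref{intro1}, with one more equivalent condition which is convenient in applications.

\begin{theorem}\label{criterion}
Let $A$ be an unramified quaternion algebra over $\cc(X)$, and let $\xi\in H^2(X,\zz/2)$ be a lift of its Brauer class. The following conditions are equivalent:
\begin{enumerate}
\item[i)] $A$ contains an Azumaya maximal order;
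\item[ii)] $A$ contains a maximal order $\sA$ with $\ell(\sA)$ even;
\item[iii)] there are a maximal order $\sA$ in $A$ and an algebraic $1$-cycle $\gamma$ on $X$ with
$$
\ell(\sA)\equiv(K_X+w(\sA))\cdot\gamma\pmod2;
$$
\item[iv)] there is $v\in K_0(X,\xi)$ of rank two with $c_3(v)$ even.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications i)$\Rightarrow$ii)$\Rightarrow$iii) are trivial, and iii)$\Rightarrow$iv) follows from Lemmas \ref{c3} and \ref{curve}.

Assume iv). Lemma \ref{moving} gives an ordinary reflexive twisted sheaf with an even number of singular points. After normalization, it is $w(v)$-twisted with trivial determinant. By Theorem \ref{cancel}, there is a $w(v)$-twisted vector bundle $\sE$ of rank two. Since $w(v)$ lifts the class of $A$, the generic fibre of the Azumaya algebra $\sEnd(\sE)$ has the same class and the same degree as $A$. It is therefore isomorphic to $A$.
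\end{proof}

Notice that condition iii) holds as soon as $K_X+w(\sA)$ has odd degree on some curve: we take for $\gamma$ either that curve or zero, according to the parity of $\ell(\sA)$.

\begin{theorem}\label{algebraicH2}
Suppose that $H_2(X,\zz)$ is generated by classes of algebraic curves. Then every unramified central simple algebra over $\cc(X)$ contains an Azumaya maximal order.
\end{theorem}

\begin{proof}
Split algebras contain a matrix algebra over $\sO_X$. So, by Proposition \ref{highdegree}, we only have to consider a quaternion algebra with class $\alpha\neq0$. Let $\sA$ be a maximal order in it and put $\eta:=K_X+w(\sA)\in H^2(X,\zz/2)$. This class is a lift of $\alpha$.

Suppose that $\eta$ vanishes on $H_2(X,\zz)$. By the universal coefficient theorem, it lies in $\Ext(H_1(X,\zz),\zz/2)$. This group is a quotient of $\Ext(H_1(X,\zz),\zz)$, so $\eta$ is the reduction of a torsion class of $H^2(X,\zz)$. Torsion classes come from $\Pic(X)$, hence $\alpha=0$, a contradiction. Therefore $\eta$ has odd degree on some algebraic curve, and Theorem \ref{criterion} applies.
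\end{proof}

\begin{corollary}\label{RCCY}
The conclusion of Theorem \ref{algebraicH2} holds if $H^2(X,\sO_X)=0$ and either $X$ is uniruled or $\omega_X\cong\sO_X$. In particular, it holds if $X$ is rationally connected.
\end{corollary}

\begin{proof}
Since $H^2(X,\sO_X)=0$, every class in $H^4(X,\zz)\cong H_2(X,\zz)$ is a Hodge class. Voisin proved that all integral Hodge classes of degree four are algebraic on a smooth projective threefold which is uniruled, or which satisfies $\omega_X\cong\sO_X$ and $H^2(X,\sO_X)=0$ (see \cite[Theorem 2]{Voi}). Finally, a rationally connected threefold is uniruled and has $H^2(X,\sO_X)=0$.
\end{proof}

This proves Theorem \ref{intro2}. For Theorem \ref{intro3}, we also use the freedom to change the lift $w(\sA)$.

\begin{theorem}\label{ruled}
Suppose that $X$ contains an integral uniruled surface $D$ and a curve $\gamma$ with $D\cdot\gamma$ odd. Then every unramified central simple algebra over $\cc(X)$ contains an Azumaya maximal order.
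\end{theorem}

\begin{proof}
As before, it is enough to treat a quaternion algebra. Let $\xi$ be a lift of its class and let $\sEnd(\sF)$ be a maximal order. A resolution $\widetilde D$ of $D$ is birational to the product of a curve and $\pp^1$, so $\Br(\widetilde D)=0$. Hence $\widetilde D$ carries a $\xi$-twisted line bundle. Let $\sG$ be its direct image on $X$. It has generic rank one on $D$, so $\det\sG\cong\sO_X(D)$.

The classes $v_0:=[\sF]$ and $v_1:=[\sF]-[\sG]$ have rank two, and $w(v_1)=w(v_0)+D$. Thus $(K_X+w(v_i))\cdot\gamma$ is odd for one value of $i$. If $c_3(v_i)$ is even, condition iv) of Theorem \ref{criterion} holds. If it is odd, the same condition holds by Lemma \ref{curve}.
\end{proof}

\begin{corollary}\label{onepoint}
Let $X'$ be the blow-up of $X$ at a point or along a smooth curve. Then every unramified central simple algebra $A$ over $\cc(X)$ contains an Azumaya maximal order over $X'$. Moreover, for every $p\in X$, it contains a maximal order over $X$ which is Azumaya on $X\setminus\{p\}$.
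\end{corollary}

\begin{proof}
The exceptional divisor is uniruled and has degree $-1$ on a line in a fibre of $X'\to X$, so Theorem \ref{ruled} applies to $X'$. When the centre is $p$, we obtain by restriction a twisted vector bundle of rank $\deg A$ on $X\setminus\{p\}$. If $\sF$ is its reflexive extension to $X$, then $\sEnd(\sF)$ is the required order.
\end{proof}

\begin{remark}\label{remaining}
Suppose that an unramified algebra $A$ on a smooth projective threefold contains no Azumaya maximal order. By the results above, $A$ is a quaternion division algebra. Moreover, for each of its maximal orders $\sA$, the number $\ell(\sA)$ is odd, and the class $K_X+w(\sA)$ vanishes on all algebraic curves although it does not vanish on $H_2(X,\zz)$. In particular, either $H^2(X,\sO_X)\neq0$, or the integral Hodge conjecture for curves fails on $X$.
\end{remark}

\end{document}
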